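\documentclass{article}

\title{The subsystems of second-order arithmetic preserved by \(F_\sigma\)-Mathias forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\models}{\vDash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\cond}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
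\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pred}{pred}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ACAp}{\ensuremath{\mathsf{ACA}_0^+}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\Rec}[1]{\ensuremath{\mathsf{ATR}(#1)}}
\newcommand{\CA}[1]{\ensuremath{#1\textup{-}\mathsf{CA}_0}}
\newcommand{\AC}[1]{\ensuremath{#1\textup{-}\mathsf{AC}_0}}
\newcommand{\DC}[1]{\ensuremath{#1\textup{-}\mathsf{DC}_0}}
\newcommand{\TI}{\ensuremath{\Pi^1_\infty\textup{-}\mathsf{TI}_0}}
\newcommand{\Ztwo}{\ensuremath{\mathsf{Z}_2}}
\newcommand{\Ind}[1]{\ensuremath{\mathsf{I}{#1}}}
\newcommand{\Bnd}[1]{\ensuremath{\mathsf{B}{#1}}}

\begin{document}

\maketitle

\begin{abstract}\noindent
Dorais proved that \(F_\sigma\)-Mathias forcing preserves \ACA. We show that it preserves arithmetical recursion along any given well-order, \ATR, and every strong dependent choice scheme, and that it preserves \CA{\Pi^1_k} if and only if \(k\leq2\). It preserves none of the systems \CA{\Delta^1_k}, \AC{\Sigma^1_k} and \DC{\Sigma^1_k}. We answer Dorais's question about \(\WKL+\Bnd{\Sigma^0_2}\) in the negative. We also correct his claim about \(\WKL+\Ind{\Sigma^0_2}\): the extension satisfies \WKL\ only if the ground model satisfies \ACA.
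\end{abstract}

\section*{Introduction}

A Mathias real over a model of set theory computes every hyperarithmetical set~\cite{Blass}, which makes Mathias forcing hard to use over subsystems of second-order arithmetic. Dorais~\cite{Dorais} proposed a substitute, \(F_\sigma\)-Mathias forcing, in which each condition also promises that the generic set will be infinite for some submeasure. His main theorem says that this forcing preserves \ACA. He also states that it preserves \(\WKL+\Ind{\Sigma^0_2}\), and he leaves the case of \(\WKL+\Bnd{\Sigma^0_2}\) open.

We settle the preservation question at every level of the usual hierarchies of induction, comprehension and choice. A theory is \emph{preserved} if every generic extension of every countable model of the theory is again a model of it.

\begin{maintheorem}
Let \(k\geq1\) and \(n\geq2\).
\begin{enumerate}[\upshape(i)]
\item \(F_\sigma\)-Mathias forcing preserves \RCA, \ACA, \ACAp, \ATR, \TI, \CA{\Pi^1_1}, \CA{\Pi^1_2} and strong \DC{\Sigma^1_k}.
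\item It does not preserve \CA{\Pi^1_{k+2}}, \Ztwo, \CA{\Delta^1_k}, \AC{\Sigma^1_k} or \DC{\Sigma^1_k}.
\item It does not preserve \WKL, nor any theory obtained by adding \Bnd{\Sigma^0_n} or \Ind{\Sigma^0_n} to \RCA\ or to \WKL.
\end{enumerate}
\end{maintheorem}

\noindent
Part~(iii) contradicts the second preservation theorem of~\cite{Dorais}. In Section~\ref{S:WKL} we locate the error. The part of that theorem which concerns induction is correct: an extension of a model of \(\WKL+\Ind{\Sigma^0_2}\) satisfies \Ind{\Sigma^0_2}. We show that \WKL\ cannot be dropped from this statement and that it has no analogue at higher levels. By~(i), full second-order arithmetic with dependent choice is preserved. We do not know what happens for \Ztwo\ with countable choice alone.

Apart from~\cite{Dorais}, two lines of work are close to part~(i). Towsner~\cite{Towsner} forced with countably generated filters over \ACA, \ATR\ and \CA{\Pi^1_1}, and Montalb\'an and Shore~\cite{MontalbanShore} treated stronger systems and special ultrafilters. These forcings add an ultrafilter but no sets, so they do not have to deal with new well-orders or new witnesses. Monin and Patey~\cite{MoninPatey} control the transfinite jumps of solutions to the pigeonhole principle, and preserve \(\omega_1^{CK}\), by means of partition regular \(G_\delta\) classes, which are the complements of \(F_\sigma\)-ideals. Our Proposition~\ref{P:Decide} is a form of their construction of cohesive and minimal classes, and the idea of iterating such a construction along a well-order occurs both in their paper and in Towsner's.

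The sections are arranged in this way:
\begin{itemize}
\item Section~\ref{S:Ideals} contains two facts about \(F_\sigma\)-ideals, which take the place of fusion arguments.
\item Section~\ref{S:Forcing} recalls the forcing and shows that it preserves \RCA.
\item Section~\ref{S:Witnessing} proves that recursion along each ground model well-order is preserved (Theorem~\ref{T:Rec}). Dorais's theorem is the case of a one-point order. We then find witnesses for second-order statements.
\item Section~\ref{S:Extension} completes part~(i) (Theorems~\ref{T:ATR} and~\ref{T:SDC} and their corollaries).
\item Section~\ref{S:Limits} proves part~(iii) (Theorems~\ref{T:WKL} and~\ref{T:Ind}) and part~(ii) (Theorems~\ref{T:Delta} and~\ref{T:Pi13}).
\end{itemize}

\noindent
Our reference for the subsystems is Simpson~\cite{Simpson}, and for induction and bounding it is~\cite{HajekPudlak}. Throughout, \(\MN\) is a countable model of \RCA\ whose first-order part \(\N\) may be nonstandard, while \(\omega\) denotes the standard numbers. As in~\cite{Dorais}, a theory named in the heading of a result is a hypothesis on \(\MN\), and constructions take place in \(\MN\) unless we say otherwise. In particular, ``finite'' means finite in the sense of \(\MN\). We identify \(n\) with \(\set{0,\dots,n-1}\) and a set with its characteristic function. The symbols \(\subseteq^*\) and \(=^*\) denote inclusion and equality up to a finite set.

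\section{Codes for \(F_\sigma\)-Ideals}\label{S:Ideals}

A \emph{submeasure} is a monotone, subadditive, real-valued function \(\mu\) on finite sets with \(\mu(\varnothing)=0\). We write \(\mu(A)=\infty\) if \(\mu\) is unbounded on the finite subsets of \(A\), and \(\mu(A)<\infty\) otherwise. The largest submeasure below both \(\mu\) and \(\nu\) is
\[(\mu\wedge\nu)(d)=\min\set{\mu(d_0)+\nu(d_1):d=d_0\cup d_1}.\]

A \emph{family} is a set \(K\) of finite sets which contains \(\varnothing\) and is closed under subsets. We write \([K]\) for the class of sets all of whose finite subsets are in \(K\), and \(\co(B)\) for the family of finite sets disjoint from \(B\).

\begin{definition}
A \emph{code} is a sequence \(J=(K_i)_{i\in I}\) of families, where \(I\subseteq\N\). A set \(X\) is \emph{\(J\)-small} if there are a number \(n\) and indices \(i_1,\dots,i_m\in I\), not necessarily distinct, such that each finite subset of \(X\setminus n\) has the form \(d_1\cup\dots\cup d_m\) with \(d_j\in K_{i_j}\). The code is \emph{proper} if \(\N\) is not \(J\)-small.
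\end{definition}

\noindent
We use \(\in\), \(\subseteq\) and \(\cup\) for codes in the obvious way. Smallness is arithmetical, and the following facts are immediate in \ACA.
\begin{itemize}
\item The \(J\)-small sets are closed under subsets and finite unions.
\item A code is proper if its finite subcodes are.
\item \(J\cup\set{\co(B_1),\dots,\co(B_m)}\) is proper if and only if \(B_1\cap\dots\cap B_m\) is not \(J\)-small. In particular, if \(B\in[K]\) then no proper code contains both \(K\) and \(\co(B)\).
\end{itemize}
Let \(J(A,\mu)\) consist of \(\co(A)\) and the families \(\set{d:\mu(d)\leq n}\) for \(n\in\N\). Then \(X\) is \(J(A,\mu)\)-small exactly when \(\mu(A\cap X)<\infty\).

The first proposition decides countably many families at once.

\begin{proposition}[\ACA]\label{P:Decide}
Let \(J\) be a proper code and \((K_i)_{i\in I}\) a sequence of families. There are a set \(P\subseteq I\) and sets \(B_i\in[K_i]\), for \(i\in P\), such that
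\[J\cup\set{K_i:i\in I\setminus P}\cup\set{\co(B_i):i\in P}\]
is proper. Moreover, \(P\) and \((B_i)_{i\in P}\) are defined from the data by a fixed arithmetical formula.
\end{proposition}

\begin{proof}
Go through \(I\) in increasing order, adding \(K_i\) to the code whenever the result is proper. Let \(J'\) be the proper code so obtained and \(P\) the set of rejected indices.

For \(i\in P\), take the least \(n\) and list of families witnessing that \(J'\cup\set{K_i}\) is not proper. The partitions of initial segments of \(\N\setminus n\) into members of the listed families form an infinite, boundedly branching tree. Its leftmost branch gives sets \(B_{i,1},\dots,B_{i,m_i}\in[K_i]\) whose union has \(J'\)-small complement.

Now go through \(P\) in increasing order. Let \(B_i\) be the first \(B_{i,j}\) whose intersection with all the previously chosen sets is not \(J'\)-small. There is one because the \(J'\)-small sets are closed under finite unions. The resulting code is proper by the facts above. In both recursions the state at each step is a finite sequence of numbers and the next step is arithmetical, so the whole construction is uniformly arithmetical.
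\end{proof}

The second proposition turns a code back into a submeasure, by the method of Mazur~\cite{Mazur}. Given \(J=(K_i)_{i\in I}\), let a member of \(K_i\) cost \(i+1\), and let any singleton \(\set{x}\) be available at cost \(x+1\). Let \(\rho_J(d)\) be the least total cost of a cover of \(d\). This is a finite search, so the submeasure \(\rho_J\) exists in \RCA.

\begin{proposition}[\ACA]\label{P:Realize}
Let \(J\supseteq J(A,\mu)\) be proper, let \(a\subseteq A\) be finite, and let \((B_i)\) be a sequence of sets with \(\co(B_i)\in J\). There are \(\nu\leq\mu\) and \(a\subseteq A'\subseteq A\) such that \(\nu(A')=\infty\), \(\nu\) is bounded on each family in \(J\), and \(A'\subseteq^*B_i\) for all \(i\).
\end{proposition}

\begin{proof}
Let \(\nu=\mu\wedge\rho_J\), which is at most \(i+1\) on \(K_i\). If \(d\cap n=\varnothing\) and \(\nu(d)\leq n\), then \(d\) is covered by a set on which \(\mu\) is at most \(n\), together with \(n\) members of each \(K_i\) with \(i<n\). Since \(A\) is not \(J\)-small, it follows that \(\nu(A)=\infty\). Each \(\N\setminus B_i\) has finite \(\nu\)-measure, so we can choose finite sets \(d_n\subseteq A\cap\bigcap_{i\leq n}B_i\) with \(\nu(d_n)>n\). Let \(A'=a\cup\bigcup_nd_n\).
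\end{proof}

\section{\(F_\sigma\)-Mathias Forcing}\label{S:Forcing}

\begin{definition}[Dorais]
A \emph{condition} is a triple \((a,A,\mu)\), where \(a\) is a finite subset of \(A\) and \(\mu\) is a submeasure with \(\mu(A)=\infty\). We let \((b,B,\nu)\leq(a,A,\mu)\) if \(a\subseteq b\), \(B\subseteq A\) and \(\nu\leq\mu\).\footnote{The last inequality is printed in the opposite direction in the definition in~\cite[\S2]{Dorais}. The arguments there use the direction given here, since they extend a condition by replacing \(\mu\) with a meet \(\mu\wedge\nu\).}
\end{definition}

\noindent
In the situation of Proposition~\ref{P:Realize}, we say that the extension \((a,A',\nu)\) of \((a,A,\mu)\) \emph{realizes} \(J\).

A filter \(\GG\) is \emph{generic} if it meets every dense class definable in \(\MN\) with parameters. Let \(G\) be the union of the finite parts of its conditions. The extension \(\MN[G]\) consists of the subsets of \(\N\) that are \(\Delta^0_1\) in \(G\) and parameters from \(\MN\). A \emph{name} \(F\) is a Turing functional with an auxiliary oracle from \(\MN\). Thus the functions of \(\MN[G]\) are the total functions of the form \(F^G\). A condition \emph{forces} a statement if the statement is true for every generic filter containing that condition. By the usual forcing theorem, forcing a given formula is definable in \(\MN\), and every true statement is forced by some member of \(\GG\).

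For binary strings, write \(\tau\succeq_B\sigma\) if \(\tau\) extends \(\sigma\) and \(\tau^{-1}(1)\setminus|\sigma|\subseteq B\). When \(\nu(B)=\infty\), let
\[\cond{\sigma,B,\nu}=\bigl(\sigma^{-1}(1),\ \sigma^{-1}(1)\cup(B\setminus|\sigma|),\ \nu\bigr).\]
This condition forces that \(\sigma\) is an initial segment of \(G\) and that \(G\setminus|\sigma|\subseteq B\). The \emph{stems} of \(p=(a,A,\mu)\) are the members of
\[\St(p)=\set{\sigma:a\subseteq\sigma^{-1}(1)\subseteq A}.\]
If \(\sigma\in\St(p)\), \(B\subseteq A\), \(\nu\leq\mu\) and \(\nu(B)=\infty\), then \(\cond{\sigma,B,\nu}\leq p\). We abbreviate \(\cond{\sigma,A,\mu}\) to \(p^\sigma\). Three observations follow at once by density.
\begin{enumerate}[({G}1)]
\item If \(p\in\GG\), then every sufficiently long initial segment of \(G\) is a string of \(\MN\) and belongs to \(\St(p)\).
\item For each \(C\in\MN\), either \(G\subseteq^*C\) or \(G\subseteq^*\N\setminus C\).
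\item Suppose a collection of nonempty finite sets is definable in \(\MN\) and every infinite set in \(\MN\) includes one of them. Then so does \(G\setminus m\), for each \(m\).
\end{enumerate}

A set \emph{meets} a set \(S\) of strings if one of its initial segments is in \(S\). We call \(S\) \emph{open} if it is closed under extension. A \(\Sigma^0_1\) formula \(\phi(G,x)\) says that \(G\) meets \(S_x\), for a sequence of open sets which is uniformly computable from the parameters. Likewise, a \(\Pi^0_2\) sentence says that \(G\) meets every set in such a sequence.

\begin{proposition}[\RCA]\label{P:RCA}
\(\MN[G]\models\RCA\).
\end{proposition}

\begin{proof}
It is enough to check the least number principle for \(\Sigma^0_1\) formulas \(\phi(G,x)\). Suppose \(p\) forces that \(G\) meets some \(S_x\). By \Ind{\Sigma^0_1} there is a least \(x\) for which some \(\tau\) lies in \(S_x\cap\St(p)\). By (G1), \(p^\tau\) forces that \(x\) is least with \(\phi(G,x)\).
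\end{proof}

The next fact is essentially in~\cite[\S5]{Dorais}.

\begin{proposition}[\RCA]\label{P:Absolute}
If \(p=(a,A,\mu)\) forces a \(\Pi^0_2\) sentence \(\psi(G)\), then \(\psi(H)\) holds for some \(H\in\MN\) with \(a\subseteq H\subseteq A\) and \(\mu(H)=\infty\). Consequently, a tree in \(\MN\) which has a branch in \(\MN[G]\) has a branch in \(\MN\).
\end{proposition}

\begin{proof}
Let \(\psi(G)\) say that \(G\) meets each open set \(S_x\). Every stem of \(p\) extends to a stem in \(S_x\). Search recursively for stems \(\tau_0\subsetneq\tau_1\subsetneq\cdots\) with \(\tau_x\in S_x\) and \(\mu(\tau_x^{-1}(1))>x\), and let \(H\) be their union. For the last assertion, apply this to the sentence ``\(F^G\) is total and is a branch of the tree.''
\end{proof}

\noindent
Thus well-orders of \(\MN\) remain well-orders, and \(\Sigma^1_1\) formulas are absolute when both models satisfy \ACA. The proposition also shows that \(p\) forces a name to be total exactly when the name is \(p\)-local in the sense of~\cite{Dorais}. So our \(\MN[G]\) is the extension defined there.

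\section{Witnessing Theorems}\label{S:Witnessing}

\subsection{Witnessing transfinite recursion}

For a well-order \(W\), let \Rec{W} be \ACA\ together with the following scheme: for each arithmetical \(\theta\), with parameters, there is an \(H\subseteq W\times\N\) such that
\[(\beta,n)\in H\iff\theta(\beta,n,H_{<\beta})\]
for all \(\beta\in W\) and \(n\in\N\). Here \(H_{<\beta}=\set{(\gamma,m)\in H:\gamma<_W\beta}\).

\begin{theorem}[\ACA]\label{T:Rec}
If \(W\) is a well-order and \(\MN\models\Rec{W}\), then \(\MN[G]\models\Rec{W}\).
\end{theorem}

\noindent
Taking for \(W\) a single point, or the order of \(\N\), we obtain the following.

\begin{corollary}
\(F_\sigma\)-Mathias forcing preserves \ACA\ and \ACAp.
\end{corollary}

We prove the theorem by evaluating well-founded circuits. A \emph{circuit over \(W\)} has an input node for each \(m\in\N\), and further nodes called \emph{gates}. Each gate \(v\) has a rank in \(W\) and a set \(\pred(v)\) of predecessors, which are inputs or gates of smaller rank. An \emph{evaluation at \(G\)} is a set \(T\) of nodes such that the \(m\)-th input is in \(T\) if and only if \(m\in G\), and
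\begin{equation}\label{E:Gate}
v\in T\iff T\cap\pred(v)=\varnothing
\end{equation}
for every gate \(v\).

For a set \(S\) of strings and a string \(\sigma\), define the family
\[K(S,\sigma)=\set{\varnothing}\cup\set{d:\text{no \(\tau\in S\) satisfies \(\tau\succeq_d\sigma\)}}.\]
An infinite set \(B\) is in \([K(S,\sigma)]\) if and only if no \(\tau\in S\) satisfies \(\tau\succeq_B\sigma\).

\begin{proposition}[\Rec{W}]\label{P:Circuit}
Every circuit over \(W\) in \(\MN\) has an evaluation at \(G\) in \(\MN[G]\).
\end{proposition}

\begin{proof}
Given \(p=(a,A,\mu)\), we find an extension which forces this. For each node \(v\) we define a set \(S_v\) of strings and sets \(B_{v,\sigma}\) for \(\sigma\in S_v\). For the \(m\)-th input, let \(S_v=\set{\sigma:m<|\sigma|\land\sigma(m)=1}\) and \(B_{v,\sigma}=\N\).

For the gates we use recursion along \(W\), enlarging the code \(J(A,\mu)\) as we go. At stage \(\beta\), apply Proposition~\ref{P:Decide} to the code accumulated so far and the families
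\[K_{v,\sigma}=K\Bigl(\,\bigcup_{w\in\pred(v)}S_w,\ \sigma\Bigr),\]
where \(v\) has rank \(\beta\) and \(\sigma\) is any string. Let \(S_v=\set{\sigma:(v,\sigma)\in P}\). For \(\sigma\in S_v\) we obtain \(B_{v,\sigma}\in[K_{v,\sigma}]\) and add \(\co(B_{v,\sigma})\) to the code. For \(\sigma\notin S_v\) we add \(K_{v,\sigma}\). Each stage is given by one arithmetical formula, so the recursion can be carried out. By arithmetical transfinite induction the code stays proper, because a finite subcode involves only finitely many stages. Let \(J\) be the final code. Since \(J\) is proper, every \(B_{v,\sigma}\) is infinite.

For every node \(v\) we have
\begin{equation}\label{E:Mono}
\sigma\in S_v\text{ and }\tau\succeq_{B_{v,\sigma}}\sigma\ \Longrightarrow\ \tau\in S_v.
\end{equation}
This is clear for inputs. For a gate, the hypothesis gives \(B_{v,\sigma}\in[K_{v,\tau}]\). If \(\tau\notin S_v\), then \(J\) contains both \(K_{v,\tau}\) and \(\co(B_{v,\sigma})\), which is impossible.

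Let \(q=(a,A',\nu)\leq p\) realize \(J\), with \(A'\subseteq^*B_{v,\sigma}\) for all \(v\) and \(\sigma\in S_v\). Suppose \(q\in\GG\). Say that \(\sigma\) \emph{witnesses} \(v\) if \(\sigma\in S_v\), \(\sigma\) is an initial segment of \(G\), and \(G\setminus|\sigma|\subseteq B_{v,\sigma}\). Let \(T\) consist of the nodes that have a witness. It is correct on the inputs. We verify~\eqref{E:Gate} for a gate \(v\).

Suppose that \(\sigma\) witnesses \(v\) and \(\sigma'\) witnesses some \(w\in\pred(v)\). Let \(\tau\) be an initial segment of \(G\) extending both. Then \(\tau\in S_w\) by~\eqref{E:Mono}, and \(\tau\succeq_{B_{v,\sigma}}\sigma\). This contradicts \(B_{v,\sigma}\in[K_{v,\sigma}]\).

It remains to show that \(T\) contains \(v\) or one of its predecessors. Let \(r=(b,B,\lambda)\leq q\) and \(\sigma\in\St(r)\). If \(\sigma\in S_v\), then \(\cond{\sigma,B\cap B_{v,\sigma},\lambda}\) extends \(r\) and forces \(v\in T\). If \(\sigma\notin S_v\), then \(\lambda\) is bounded on \(K_{v,\sigma}\), so \(B\notin[K_{v,\sigma}]\). Hence there are \(w\in\pred(v)\) and \(\tau\in S_w\) with \(\tau\succeq_B\sigma\), and \(\cond{\tau,B\cap B_{w,\tau},\lambda}\) extends \(r\) and forces \(w\in T\). By genericity, \eqref{E:Gate} holds.

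Finally, some function in \(\MN\) bounds the finite sets \(A'\setminus B_{v,\sigma}\). Since \(G\subseteq A'\), witnessing is \(\Delta^0_1\) in \(G\) and parameters from \(\MN\), so \(T\) is \(\Sigma^0_1\) in them. By~\eqref{E:Gate} its complement is also \(\Sigma^0_1\). Thus \(T\in\MN[G]\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Rec}]
Replacing parameters by their \(\Delta^0_1\) definitions, we may assume that \(G\) is the only parameter of \(\theta(\beta,n,Y)\) outside \(\MN\). Write \(\theta\) using only the operations \(\lnot(\psi_0\lor\psi_1)\) and \(\lnot\exists x\,\psi\). Make a gate \((\beta,\psi)\) for each \(\beta\in W\) and each numerical instance \(\psi\) of a subformula of \(\theta\). If \(\psi\) is not atomic, the predecessors of this gate are the \((\beta,\psi')\) with \(\psi'\) an instance of an immediate subformula of \(\psi\).

If \(\psi\) is \(m\in G\), the gate is to copy the \(m\)-th input. If \(\psi\) is \((\gamma,m)\in Y\) with \(\gamma<_W\beta\), it is to copy the gate \((\gamma,\theta(\gamma,m,Y))\). Other atomic sentences about \(Y\) are to be false, and the remaining ones are to have their values in \(\MN\). A gate without predecessors is true and a gate with one predecessor negates it, so each case needs at most one auxiliary gate.

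This is a circuit over the lexicographic order \(W\times\ell\), for some standard \(\ell\). Since \(\ell\) steps of an arithmetical recursion can be merged into one, \Rec{W\times\ell} holds in \(\MN\). Let \(T\in\MN[G]\) be an evaluation at \(G\) and let
\[H=\set{(\beta,n):(\beta,\theta(\beta,n,Y))\in T}.\]
By external induction on subformulas, \((\beta,\psi)\in T\) if and only if \(\psi\) holds with \(Y=H_{<\beta}\). So \(H\) is as required. The case of a one-point order gives \(\MN[G]\models\ACA\).
\end{proof}

\subsection{Witnessing second-order statements}

To compute the complexity of forcing, we need an arithmetical reason for a condition to force a \(\Pi^0_2\) sentence.

\begin{definition}
A condition \(q=(a,A,\nu)\) \emph{secures} an open set \(S\) if \(\nu\) is bounded on \(K(S,\sigma)\) for each \(\sigma\in\St(q)\).
\end{definition}

\noindent
This property is arithmetical, and it passes to extensions of \(q\).

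\begin{lemma}[\ACA]\label{L:Secure}
A condition which secures \(S\) forces that \(G\) meets \(S\). Conversely, if \(p\) forces that \(G\) meets each of the open sets \(S_x\), \(x\in\N\), then some \(q\leq p\) secures all of them.
\end{lemma}

\begin{proof}
Let \(r=(b,B,\lambda)\) secure \(S\) and let \(\sigma\in\St(r)\). Then \(B\notin[K(S,\sigma)]\), so some \(\tau\succeq_B\sigma\) is in \(S\), and \(r^\tau\) forces that \(G\) meets \(S\). The first assertion follows by density.

For the converse, let \(p=(a,A,\mu)\). Apply Proposition~\ref{P:Decide} to \(J(A,\mu)\) and the families \(K(S_x,\sigma)\) with \(\sigma\in\St(p)\). If some \((x,\sigma)\) were in \(P\), with chosen set \(B\), then \(\mu(A\cap B)=\infty\), and \(\cond{\sigma,A\cap B,\mu}\leq p\) would force that \(G\) does not meet \(S_x\). So \(P\) is empty. Let \(q\) realize the resulting code.
\end{proof}

\begin{proposition}[\ACA]\label{P:Definable}
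Let \(k\geq1\). For each \(\Sigma^1_k\) formula \(\phi(G,X)\) there is a \(\Sigma^1_k\) formula \(\phi^*(p,X)\), which passes to extensions of \(p\), such that for all generic \(\GG\) and all \(X\in\MN\),
\[\MN[G]\models\phi(G,X)\iff\MN\models\phi^*(p,X)\text{ for some }p\in\GG.\]
\end{proposition}

\begin{proof}
Let \(k=1\). Since \(\MN[G]\models\ACA\), the Kleene normal form applies there. It follows that \(\phi\) holds if and only if, for some name \(F\), the function \(F^G\) is total and is a branch of a certain tree computable from \(G\oplus X\). For fixed \(F\) this is \(\Pi^0_2\), so it says that \(G\) meets open sets \(S_x^{F,X}\) for all \(x\). Let \(\phi^*(p,X)\) say that there is an \(F\) such that \(p\) secures every \(S_x^{F,X}\). This works by Lemma~\ref{L:Secure}.

Now let \(\phi\) be \(\exists Y\,\lnot\psi(G,X,Y)\) with \(\psi\) in \(\Sigma^1_k\). Let \(\chi(G,X,F)\) be the \(\Sigma^1_k\) formula ``if \(F^G\) is the characteristic function of a set, then \(\psi(G,X,F^G)\).'' By genericity, \(\chi\) fails if and only if some \(p\in\GG\) has no extension satisfying \(\chi^*\). So we may take \(\exists F\,\forall q\leq p\,\lnot\chi^*(q,X,F)\) for \(\phi^*(p,X)\).
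\end{proof}

A \emph{countable coded \(\beta_k\)-model} is a countable coded \(\omega\)-model for which \(\Sigma^1_k\) formulas are absolute. We can arrange that the conditions in Proposition~\ref{P:Definable} are found in such a model.

\begin{proposition}[\ACA]\label{P:Capture}
Let \(k\geq1\), let \(M\) be a countable coded \(\beta_k\)-model, and let \(p\in M\) be a condition. Let \(\delta(r,Z)\) be a \(\Sigma^1_k\) formula, without other parameters, which passes to extensions of the condition \(r\). There is a \(q\leq p\) such that, whenever \(q\in\GG\) and \(Z\in M\), if some \(r\in\GG\) satisfies \(\delta(r,Z)\) then some \(r\in\GG\cap M\) does.
\end{proposition}

\begin{proof}
Let \(p=(a,A_0,\mu_0)\), and list all pairs \((\sigma_s,Z_s)\) of a string and a set in \(M\). Given \((A_s,\mu_s)\), ask whether there are \(B\subseteq A_s\) and \(\lambda\leq\mu_s\) with \(\lambda(B)=\infty\) and \(\delta(\cond{\sigma_s,B,\lambda},Z_s)\). This question is \(\Sigma^1_k\), so \(M\) answers it correctly. If the answer is yes, let \((A_{s+1},\mu_{s+1})\) be the first such pair in \(M\). Otherwise let it be \((A_s,\mu_s)\). This recursion on indices is arithmetical in \(M\).

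The pairs decrease and \(\mu_s(A_s)=\infty\), so \(\bigcup_sJ(A_s,\mu_s)\) is proper. Let \(q\leq p\) realize this code, and consider any \(r=(b,B,\lambda)\leq q\). For each \(t\) we have \(\lambda(B\cap A_t)=\infty\), and \(\lambda\) is bounded on each family \(\set{d:\mu_t(d)\leq n}\). Hence \((\lambda\wedge\mu_t)(B\cap A_t)=\infty\). So for \(\sigma\in\St(r)\), the condition
\[r_t=\cond{\sigma,B\cap A_t,\lambda\wedge\mu_t}\]
extends both \(r\) and \(\cond{\sigma,A_t,\mu_t}\).

Suppose that \(\delta(r,Z)\) holds, with \(Z\in M\). Choose \(s\) with \((\sigma_s,Z_s)=(\sigma,Z)\). The condition \(r_s\) shows that the answer at stage \(s\) was yes. Therefore \(r_{s+1}\leq r\) lies below \(\cond{\sigma,A_{s+1},\mu_{s+1}}\), which belongs to \(M\) and satisfies \(\delta\). The conclusion follows by genericity.
\end{proof}

\section{The Generic Extension}\label{S:Extension}

Theorem~\ref{T:Rec} concerns only the well-orders of the ground model. Over \ATR\ there are essentially no others.

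\begin{theorem}[\ATR]\label{T:ATR}
Every well-order of \(\MN[G]\) is isomorphic, in \(\MN[G]\), to an initial segment of a well-order of \(\MN\). Hence \(\MN[G]\models\ATR\).
\end{theorem}

\begin{theorem}[strong \DC{\Sigma^1_k}, \(k\geq1\)]\label{T:SDC}
\(\MN[G]\) satisfies strong \DC{\Sigma^1_k}.
\end{theorem}

\noindent
For \(k=1,2\), strong \DC{\Sigma^1_k} is equivalent to \CA{\Pi^1_k} \cite[Theorem~VII.6.9]{Simpson}.

\begin{corollary}
\(F_\sigma\)-Mathias forcing preserves \CA{\Pi^1_1} and \CA{\Pi^1_2}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T:ATR}]
Let \(p\in\GG\) force that \(U=F^G\) is a well-order. Let \(\phi(W)\) be the \(\Sigma^1_1\) statement that the linear order \(W\) embeds in \(F^G\). By Proposition~\ref{P:Definable},
\[\mathcal{W}=\set{W:W\text{ is a linear order and }\exists q\leq p\ \phi^*(q,W)}\]
is a \(\Sigma^1_1\) class of \(\MN\). Each of its members embeds in a well-order in some generic extension, so it is a well-order in \(\MN\). But \ACA\ proves that no \(\Sigma^1_1\) formula defines the class of all well-orders \cite[Theorem~V.1.9]{Simpson}. So \(\MN\) has a well-order \(W\notin\mathcal{W}\). By Proposition~\ref{P:Definable} again, \(W\) does not embed in \(U\) in \(\MN[G]\).

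In \(\MN[G]\), \(W\) is still a well-order and \Rec{W} holds. Recursively send each \(\beta\in W\) to the least unused element of \(U\), as long as there is one. This does not embed all of \(W\), so it maps an initial segment of \(W\) isomorphically onto \(U\). Recursions along \(U\) can now be copied from recursions along \(W\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SDC}]
Over \ACA, strong \DC{\Sigma^1_k} is equivalent to the statement that every set belongs to a countable coded \(\beta_k\)-model \cite[Theorem~VII.7.4]{Simpson}. Given \(X\in\MN\) and a condition \(p\), take such a model \(M\) containing both. The sets computable from \(G\oplus Z\) for some \(Z\in M\) form an \(\omega\)-model \(M[G]\), which is coded in \(\MN[G]\) by \ACA. It contains every set computable from \(G\oplus X\). So it suffices to find \(q\leq p\) forcing that \(M[G]\) is a \(\beta_k\)-model.

Let \(\psi(e,Y,Y')\) be a universal \(\Sigma^1_k\) formula. Let \(\phi(G,e,E,F)\) say that \(E^G\) and \(F^G\) are sets and \(\psi(e,E^G,F^G)\) holds. Obtain \(q\) from Proposition~\ref{P:Capture} for the formula
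\[\delta(r,(e,E))\equiv\exists F\,\phi^*(r,e,E,F).\]
Suppose that \(q\in\GG\), that \(E\in M\), and that \(\MN[G]\models\exists Y\,\psi(e,E^G,Y)\). Then \(\delta(r,(e,E))\) holds for some \(r\in\GG\), hence for some \(r\in\GG\cap M\). Since \(M\) is a \(\beta_k\)-model, \(\phi^*(r,e,E,F)\) holds for some \(F\in M\). Thus \(F^G\in M[G]\) and \(\MN[G]\models\psi(e,E^G,F^G)\).

We have shown that every nonempty \(\Sigma^1_k\) class of \(\MN[G]\) with parameters in \(M[G]\) has a member in \(M[G]\). By the Tarski--Vaught argument, \(M[G]\) is a \(\beta_k\)-model.
\end{proof}

\begin{corollary}
\(F_\sigma\)-Mathias forcing preserves \TI.
\end{corollary}

\begin{proof}
This system includes \ATR\ \cite[\S VII.2]{Simpson}. By Theorem~\ref{T:ATR}, we need only prove induction along a well-order \(W\in\MN\). Suppose \(p\) forces that some \(\beta\in W\) satisfies \(\phi\). In \(\MN\), take the least \(\beta\) such that some \(q\leq p\) forces \(\phi(\beta)\). This \(q\) forces that \(\beta\) is the least element satisfying \(\phi\).
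\end{proof}

Two more properties of the extension will be used in the counterexamples. The \emph{ordinal} of a \(\beta\)-model is the set of order types of its well-orders.

\begin{corollary}\label{C:Beta}
If \(\MN\) is a \(\beta\)-model with ordinal \(\alpha\), then so is \(\MN[G]\). Suppose also that every set in \(L_\alpha\) is countable in \(L_\alpha\), and let \(j\geq1\). Then each class of subsets of \(\omega\) which is \(\Sigma_j\)-definable over \(L_\alpha\) without parameters is \(\Sigma^1_{j+1}\)-definable in \(\MN[G]\).
\end{corollary}

\begin{proof}
Every \(\beta\)-model satisfies \ATR, so the first assertion follows from Theorem~\ref{T:ATR}. The rest is the usual translation. The levels of \(L\) which have well-founded codes in \(\MN[G]\) are exactly the \(L_\gamma\) with \(\gamma<\alpha\), and being such a code is \(\Pi^1_1\). A \(\Sigma_1\) statement holds in \(L_\alpha\) if and only if it holds in one of these levels, which is \(\Sigma^1_2\). Further quantifiers over \(L_\alpha\) can be replaced by quantifiers over codes in the \(\Sigma^1_2\) class \(L_\alpha\cap\mathcal{P}(\omega)\).
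\end{proof}

The following is remarked in~\cite[\S5]{Dorais}; we supply a proof.

\begin{proposition}[\ACA]\label{P:NoDom}
No function in \(\MN[G]\) eventually dominates all functions in \(\MN\).
\end{proposition}

\begin{proof}
Let \(p\) force that \(F^G\) is total. By Lemma~\ref{L:Secure}, some \(q=(a,A,\nu)\leq p\) secures each \(S_x=\set{\tau:F^\tau(x){\downarrow}}\). Let \(b_x\geq1\) bound \(\nu\) on \(K(S_x,\sigma)\) for all \(\sigma\in\St(q)\) of length at most \(x\), and choose a finite \(d_x\subseteq A\) with \(\nu(d_x)>xb_x\). Choose \(g(x)\) so large that, for each such \(\sigma\) and each \(d\subseteq d_x\) with \(\nu(d)>b_x\), some \(\tau\succeq_d\sigma\) has \(F^\tau(x)<g(x)\).

Let \(K=\set{d:\forall x\ \nu(d\cap d_x)\leq b_x}\). The code \(J(A,\nu)\cup\set{K}\) is proper, for otherwise there would be \(c\) and \(m\) with \(\nu(d_x)\leq c+mb_x\) for all \(x\). Let \(q'\leq q\) realize it. Given \(r=(b,B,\lambda)\leq q'\), \(\sigma\in\St(r)\) and \(x_0\geq|\sigma|\), the set \(B\setminus\bigcup_{x<x_0}d_x\) is not in \([K]\). So \(\nu(B\cap d_x)>b_x\) for some \(x\geq x_0\), and some \(r^\tau\) forces \(F^G(x)<g(x)\). Thus \(q'\) forces that \(F^G(x)<g(x)\) for unboundedly many \(x\).
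\end{proof}

\section{Limits of Preservation}\label{S:Limits}

\subsection{Weak K\"onig's lemma}\label{S:WKL}

The next two theorems use the same freedom. Let \(p=(a,A,\mu)\), \(\tau\in\St(p)\) and \(m\in A\setminus|\tau|\). Then
\begin{equation}\label{E:Parity}
\text{for every \(s>m\), either parity of \(|G\cap s|\) can be forced below \(p^\tau\).}
\end{equation}
Indeed, we may extend \(\tau\) to a stem of length \(s\) with no new ones, or with a single new one at \(m\).

\begin{theorem}[\RCA]\label{T:WKL}
\(\MN[G]\models\WKL\) if and only if \(\MN\models\ACA\).
\end{theorem}

\begin{proof}
One direction follows from Theorem~\ref{T:Rec}. For the other, suppose \(\MN[G]\models\WKL\) and let \(h\in\MN\) be an injection. By \(\Sigma^0_1\) separation there is a total \(F^G:\N\to2\) with
\[F^G(h(s))\equiv|G\cap s|\pmod2\quad\text{for all }s.\]
Let \(p=(a,A,\mu)\) force this. Given \(n\), search in \(\MN\) for a \(\tau\in\St(p)\) with \(F^\tau(n){\downarrow}\) and for an \(m\in A\setminus|\tau|\). If \(h(s)=n\), then \(p^\tau\) decides the parity of \(|G\cap s|\), so \(s\leq m\) by~\eqref{E:Parity}. Hence the range of \(h\) is \(\Delta^0_1\) and belongs to \(\MN\). This gives \ACA.
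\end{proof}

\noindent
Any \(\omega\)-model of \WKL\ that fails \ACA\ is therefore a counterexample to the preservation of \(\WKL+\Ind{\Sigma^0_2}\) asserted in~\cite[\S4]{Dorais}. The argument there asks a name for a branch to choose a node at level \(m\) as soon as an initial segment of \(G\) has determined that level of the tree. Later bits of \(G\) may cut off whichever node was chosen, so the closed classes of names used in that argument can be empty.

\subsection{Bounding and induction}

The answer to Dorais's question remains negative even if one asks only for \Bnd{\Sigma^0_2} in the extension. The proof is modelled on the coding lemma of Chong and Mourad~\cite{ChongMourad}.

\begin{theorem}[\RCA]\label{T:Bnd}
Let \(n\geq2\). If \(\MN[G]\models\Bnd{\Sigma^0_n}\), then \(\MN\models\Ind{\Sigma^0_n}\).
\end{theorem}

\begin{proof}
The model \(\MN\) inherits \Bnd{\Sigma^0_n}, and hence satisfies \Ind{\Sigma^0_{n-1}}. Suppose that induction for \(\exists s\,\psi(i,s)\) fails below \(b\) in \(\MN\), where \(\psi\) is \(\Pi^0_{n-1}\). For \(i<b\), let \(g(i)\) be the least \(s\) with \(\psi(i,s)\), if there is one. The range of \(g\) is unbounded, since otherwise the formula would be equivalent below \(b\) to a \(\Pi^0_{n-1}\) one.

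By~\eqref{E:Parity} and genericity, for every binary string \(e\) of length \(b\) there are \(s\) and \(i<b\) with \(g(i)=s\) and \(e(i)\not\equiv|G\cap s|\pmod 2\). By \Bnd{\Sigma^0_n} in \(\MN[G]\), there is a \(t\) such that \(s\) can always be found below \(t\). Now let \(e(i)\) be the parity of \(|G\cap g(i)|\) if \(g(i)\) is defined and less than \(t\), and \(0\) otherwise. This string exists by \Ind{\Sigma^0_{n-1}}, and it contradicts the choice of \(t\).
\end{proof}

\begin{corollary}[\WKL]\label{C:ISigma2}
The following are equivalent: \(\MN\models\Ind{\Sigma^0_2}\); \(\MN[G]\models\Ind{\Sigma^0_2}\); \(\MN[G]\models\Bnd{\Sigma^0_2}\).
\end{corollary}

\begin{proof}
It remains to show that the first statement implies the second. This is due to Dorais. We give the argument to make clear that it needs \WKL\ only in \(\MN\).

Let \(\phi(x)\) say that for some \(y\), \(G\) does not meet the open set \(S_{x,y}\). Let \(p=(a,A,\mu)\) force \(\phi(n)\). For \(\sigma\in\St(p)\), let \(K_{x,y,\sigma}\) be defined like \(K(S_{x,y},\sigma)\), but considering only strings \(\tau\) of length at most \(\max d\). These families exist in \RCA, and the change does not affect which infinite sets lie in the associated closed classes. Let \(J_x\) consist of the \(K_{x',y,\sigma}\) with \(x'<x\), indexed by codes of triples, and let \(\nu_x=\mu\wedge\rho_{J_x}\). If \(\nu_x(A)=\infty\), then \((a,A,\nu_x)\) forces \(\lnot\phi(x')\) for all \(x'<x\), as in Lemma~\ref{L:Secure}.

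So \(\nu_{n+1}(A)<\infty\), while \(\nu_0(A)=\infty\). By \Ind{\Sigma^0_2} there are \(x\) and \(m\) such that \(\nu_x(A)=\infty\) and \(\nu_{x+1}\leq m\) on the finite subsets of \(A\). Each such subset splits into a set with \(\nu_x\leq m\) and \(m\) members of each \(K_{x,y,\sigma}\) of index less than \(m\). By \WKL, \(A\) splits in the same way. By \Bnd{\Sigma^0_2}, some piece \(B\in[K_{x,y,\sigma}]\) has \(\nu_x(B)=\infty\). Then \(\cond{\sigma,B,\nu_x}\) forces that \(x\) is least with \(\phi(x)\).
\end{proof}

\noindent
There are models of \(\WKL+\Bnd{\Sigma^0_2}\) in which \Ind{\Sigma^0_2} fails~\cite{Hajek,HajekPudlak}, and \Bnd{\Sigma^0_2} fails in all of their generic extensions. The next theorem shows that Corollary~\ref{C:ISigma2} is sharp in two ways.

\begin{theorem}\label{T:Ind}
There are countable models satisfying \Ind{\Sigma^0_n} for all \(n\) together with, respectively,
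\begin{enumerate}[\upshape(i)]
\item \WKL, such that no generic extension satisfies \Bnd{\Sigma^0_3};
\item \RCA, such that no generic extension satisfies \Bnd{\Sigma^0_2}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\mathcal{M}\) be a countable model of true second-order arithmetic with nonstandard first-order part \(\N\). All computability theory below is interpreted in \(\mathcal{M}\). Each Turing ideal of \(\mathcal{M}\) satisfies \RCA\ and every \Ind{\Sigma^0_n}. Let
\[Z=\set{2i:i\in\omega}\cup\set{2i+1:i\in\N\setminus\omega}.\]
If \(Z\) is \(\Sigma^0_n\) in \(\MN[G]\), then the cut \(\omega\) is \(\Delta^0_n\), so \Bnd{\Sigma^0_n} fails. For a sequence \(X=(X_i)\) and a finite set \(E\), write \(X_{-E}\) for the join of the \(X_i\) with \(i\notin E\).

(i) Let \(X\) be a \(\Delta^0_2\) Martin-L\"of random set, with columns \(X_i\). Call a pair \((Y,E)\) \emph{good} if \(X_{-E}\) is random relative to \(Y\). If \((Y,E)\) is good and \(i\notin E\), then \((Y\oplus X_i,E\cup\set{i})\) is good by van Lambalgen's theorem. By the basis theorem for randomness, each infinite \(Y\)-computable binary tree has a branch \(P\) such that \((Y\oplus P,E)\) is good. (See~\cite{DowneyHirschfeldt} for both results.)

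Start from \((\varnothing,\varnothing)\) and alternate these steps \(\omega\) times, treating exactly the \(i\in Z\) and all the trees that arise. The sets \(Y\) generate a model \(\MN\) of \WKL. If \(i\in Z\), then \(X_i\in\MN\). If \(i\notin Z\), then \(X_i\) is random relative to each set in \(\MN\), so both \(X_i\) and its complement meet each infinite set in \(\MN\). By (G2) and (G3),
\[i\in Z\iff G\subseteq^*X_i\ \text{ or }\ G\subseteq^*\N\setminus X_i.\]
This is \(\Sigma^0_3\) in \(G\), because \(X\) is \(\Delta^0_2\).

(ii) Let \(X=(X_i)\) be an arithmetically Cohen generic sequence of functions \(\N\to\N\), and let \(h\) be a computable injection with range \(\varnothing'\). Let \(d_{i,s}\) be the \(X_i(s)\)-th set of size \(h(s)+3\), in a fixed effective listing. A random \(2\)-coloring makes \(d_{i,s}\) monochromatic with probability \(2^{-h(s)-2}\), and these probabilities sum over \(s\) to at most \(1/2\). So the colorings with no monochromatic \(d_{i,s}\) form a nonempty \(\Pi^0_1(X_i)\) class \(\mathcal{C}_i\).

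Now call \((Y,E)\) \emph{good} if \(Y\) computes the \(X_i\) with \(i\in E\) but not \(\varnothing'\), and \(X_{-E}\) is arithmetically generic relative to \(Y\). For such a pair and \(i\notin E\), genericity gives \(\varnothing'\nleq_TY\oplus X_i\). The cone avoidance basis theorem~\cite{JockuschSoare} gives \(c\in\mathcal{C}_i\), arithmetical in \(Y\oplus X_i\), with \(\varnothing'\nleq_TY\oplus X_i\oplus c\). Then \((Y\oplus X_i\oplus c,E\cup\set{i})\) is good. Treat the \(i\in Z\) in \(\omega\) steps, and let \(\MN\) be generated by \(X\) and the sets \(Y\).

Suppose \(i\notin Z\) and some infinite \(A\in\MN\) includes no \(d_{i,s}\). For one of our good pairs, \(A\) is computed from \(X_{-E}\oplus Y\), and a finite part \(\xi\) of \(X_{-E}\) Cohen-forces that the set so computed is infinite and includes no \(d_{i,s}\). Given \(e\), the oracle \(Y\) can find \(\xi'\supseteq\xi\) which puts \(e+3\) numbers into that set. If \(h(s)=e\), then \(\xi'\) must already specify \(X_i(s)\), or else we could make \(d_{i,s}\) consist of these numbers. Thus \(Y\) computes \(\varnothing'\), a contradiction.

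By (G3) for \(i\notin Z\), and by (G2) applied to the coloring \(c\) for \(i\in Z\),
\[i\in Z\iff\exists m\,\forall s\ (d_{i,s}\nsubseteq G\setminus m).\]
This is \(\Sigma^0_2\) in \(G\oplus X\).
\end{proof}

\subsection{Choice and \(\Delta^1_k\) comprehension}

The word ``strong'' cannot be removed from Theorem~\ref{T:SDC}. The obstruction is an analogue of Post's simple set.

\begin{theorem}\label{T:Delta}
For each \(k\geq1\), some countable \(\omega\)-model of \DC{\Sigma^1_k} has a generic extension which does not satisfy \CA{\Delta^1_k}.
\end{theorem}

\noindent
Since \DC{\Sigma^1_k} implies \AC{\Sigma^1_k}, which implies \CA{\Delta^1_k}, none of these three systems is preserved.

\begin{proof}
Let \(j=\max(1,k-1)\). Let \(\alpha\) be \(\omega_1^{CK}\) if \(k=1\), the least recursively inaccessible ordinal if \(k=2\), and the least \(\Sigma_j\)-admissible ordinal above \(\omega\) if \(k\geq3\). Let \(\MN=L_\alpha\cap\mathcal{P}(\omega)\). We use the following standard facts; see \cite[Chapter~V]{Barwise} and \cite[\S\S VII.5, VII.6, VIII.4]{Simpson}. The structure \(L_\alpha\) is \(\Sigma_j\)-admissible, and all its sets are countable in it. By the minimality of \(\alpha\), there is a partial map \(\pi\) from \(\omega\) onto \(L_\alpha\) which is \(\Sigma_j\) without parameters. The model \(\MN\) satisfies \DC{\Sigma^1_k}, and for \(k\geq2\) it is a \(\beta\)-model with ordinal \(\alpha\).

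Whenever \(\pi(e)\) is a subset of \(\omega\) with an element \(\geq2^e\), put the least such element into \(R\). Then \(R\) is \(\Sigma_j\) over \(L_\alpha\), hence definable in \(\MN\), and it meets every infinite set in \(\MN\). By (G3), \(G\cap R\) is infinite. On the other hand, \(\mu(R)<\infty\) for the submeasure \(\mu(d)=\sum_{n\in d}1/(n+1)\). We show that \(p=(\varnothing,\omega,\mu)\) forces the failure of \CA{\Delta^1_k}.

Write \(y\in R\) as \(\exists w\,\chi(y,w)\) with \(\chi\) in \(\Pi_{j-1}\), and let
\[R_\gamma=\set{y:\exists w\in L_\gamma\ L_\alpha\models\chi(y,w)}.\]
By \(\Sigma_j\)-admissibility, \(\gamma\mapsto R_\gamma\) is a \(\Sigma_j\) function from \(\alpha\) to \(\MN\). It is nondecreasing and continuous, with \(R_0=\varnothing\) and union \(R\).

The \(\Sigma_j\) class \(\mathcal{C}=\set{R_\gamma\oplus R_{\gamma+1}:\gamma<\alpha}\) is \(\Sigma^1_k\) in \(\MN[G]\). For \(k\geq2\) this is Corollary~\ref{C:Beta}. For \(k=1\), the Spector--Gandy theorem gives a \(\Sigma^1_1\) formula \(\eta(e,Y)\) which defines the relation \(Y=\pi(e)\in\mathcal{C}\) in \(\MN\). The statements \(\exists Y\,\eta(e,Y)\) and \(\exists Y\,(\eta(e,Y)\land Y\neq\pi(e))\) are absolute by Proposition~\ref{P:Absolute}, so \(\eta\) defines the same relation in \(\MN[G]\).

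Let \(f(x)=\min(G\cap R_\gamma\setminus x)\), for the least \(\gamma\) such that this set is nonempty. Then \(f(x)=y\) if and only if there is \(Y\oplus Y'\in\mathcal{C}\) with \(G\cap Y\subseteq x\) and \(y=\min(G\cap Y'\setminus x)\). So \(f\) is a total function whose graph is \(\Sigma^1_k\), and therefore \(\Delta^1_k\), in \(\MN[G]\).

Suppose that \(p\in\GG\) and \(f=F^G\). Some \(q=(b,B,\nu)\leq p\) forces that \(x\leq F^G(x)\in G\cap R\) for all \(x\). The set
\[C=\set{y:\exists x\,\exists\tau\in\St(q)\ F^\tau(x)=y}\]
belongs to \(\MN\), and \(q\) forces that \(G\cap C\) is infinite. But \(C\subseteq R\), so \(\nu(C)<\infty\). Thus \((b,b\cup(B\setminus C),\nu)\) extends \(q\) and forces that \(G\cap C\) is finite, a contradiction.
\end{proof}

\subsection{\(\Pi^1_3\) comprehension}

Finally, comprehension cannot replace dependent choice beyond the second level.

\begin{theorem}\label{T:Pi13}
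There is a countable \(\beta\)-model of \Ztwo\ none of whose generic extensions satisfies \CA{\Pi^1_3}.
\end{theorem}

\noindent
The model will contain reals \(r_0,r_1,\dots\) which are uniformly definable up to finite changes, although each of its sets depends on only finitely many of them. The generic \(G\) will read one new bit from each \(r_n\). We obtain the reals from a variant of the Silver-type forcing of Kanovei and Lyubetsky~\cite{KanoveiLyubetsky}, which is based on Jensen's construction~\cite{Jensen}. We arrange its conditions in towers so that the definition survives in \(\MN[G]\).

Let \(V\) be a countable transitive model of \(V=L\) and a large enough finite fragment of \(\mathsf{ZFC}\), and work in \(V\). The \emph{holes} of a partial function from \(\omega\) to \(2\) are the numbers outside its domain. We define such functions \(f_{n,\xi}\), for \(n<\omega\) and \(\xi<\omega_1\), each with infinitely many holes. Start with \(f_{n,0}=\varnothing\). Let
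\[\PP_n^\delta=\set{f:f=^*f_{n,\xi}\text{ for some }\xi<\delta},\qquad\QQ_m^\delta=\prod_{n<m}\PP_n^\delta,\]
ordered by extension. For \(0<\delta<\omega_1\), let \(M_\delta\) be the least level of \(L\) which satisfies \(\mathsf{ZFC}^-\), contains \((f_{n,\xi})_{n<\omega,\xi<\delta}\), and sees that \(\delta\) is countable. Let \((f_{n,\delta})_{n<\omega}\) be the \(<_L\)-least sequence with the following properties.
\begin{enumerate}[(a)]
\item \(f_{n,\xi}\subseteq^*f_{n,\delta}\) for all \(n\) and all \(\xi<\delta\).
\item For each \(m\) and each dense \(D\subseteq\QQ_m^\delta\) in \(M_\delta\), there are infinitely many \(\ell\) such that, for all strings \(s_0,\dots,s_{m-1}\) of length \(\ell\), the tuple \((s_n\cup f_{n,\delta}\res[\ell,\infty))_{n<m}\) extends a member of \(D\).
\item For each \(n\), the increasing enumeration of the holes of \(f_{n,\delta}\) eventually dominates every function in \(M_\delta\).
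\end{enumerate}

\begin{lemma}
There is a sequence with these properties.
\end{lemma}

\begin{proof}
List the pairs \((m_i,D_i)\) as in~(b) and the ordinals \(\xi_i<\delta\), each infinitely often. We enlarge functions \(g_n\in\PP_n^\delta\), which are empty at first. At step \(i\), choose \(\ell_i\) larger than the earlier ones and so large that each \(g_n\) with \(n\leq i\) has at least \(i\) holes below \(\ell_i\). From now on, no \(g_n\) is changed below \(\ell_i\).

First, for \(n\leq i\), copy the values of \(f_{n,\xi_i}\) into the holes of \(g_n\) from \(\ell_i\) on. By~(a) at earlier stages, the result is in \(\PP_n^\delta\) and almost includes \(f_{n,\xi_i}\). Next, take the tuples \((s_n)_{n<m_i}\) of strings of length \(\ell_i\) in turn. Extend \((s_n\cup g_n\res[\ell_i,\infty))_{n<m_i}\) to a member of \(D_i\), and add the new values to the \(g_n\).

The limit functions have infinitely many holes and satisfy (a) and~(b). To obtain~(c), fill in all but a sufficiently sparse infinite set of the holes of each.
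\end{proof}

Drop the superscript when \(\delta=\omega_1\). Let \((r_n)_{n<\omega}\) be generic over \(V\) for the finite support product of the \(\PP_n\). By density, \(r_n\) is total and \(f_{n,\xi}\subseteq^*r_n\) for all \(\xi\). By~(a), two members of \(\PP_n\) disagree in only finitely many places, and they are compatible if they disagree nowhere. So the generic filter on \(\PP_n\) consists of the conditions included in \(r_n\). Let
\[V_m=V[r_0,\dots,r_{m-1}],\qquad\MN=\bigcup_{m<\omega}V_m\cap\mathcal{P}(\omega).\]

\begin{lemma}\label{L:Model}
\(\MN\) is a \(\beta\)-model of \Ztwo\ with ordinal \(\omega_1^V\), and every function in \(\MN\) is eventually dominated by a function in \(V\).
\end{lemma}

\begin{proof}
Let \(\dot u\) be a \(\QQ_m\)-name for a function \(u\) from \(\omega\) to \(\omega_1^V\), and let \(D_x\) be the set of conditions deciding \(\dot u(x)\). In \(V\), take a countable \(N\prec L_{\omega_2}\) containing \((D_x)_x\) and \((f_{n,\xi})_{n,\xi}\), and let \(\delta=N\cap\omega_1\). The collapse of \(N\) is a level of \(L\) in which \(\delta\) is uncountable, so it is included in \(M_\delta\). Hence each \(D_x\cap\QQ_m^\delta\) is a dense subset of \(\QQ_m^\delta\) that belongs to \(M_\delta\).

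Choose \(\ell_x\geq x\) as in~(b) for this dense set. The finitely many conditions \((s_n\cup f_{n,\delta}\res[\ell_x,\infty))_{n<m}\) all decide \(\dot u(x)\), and for large \(x\) one of them is in the generic filter. So \(V\) contains a sequence of finite sets \(E_x\) with \(u(x)\in E_x\) for almost all \(x\). This proves the statement about domination, and it shows that \(\omega_1^{V_m}=\omega_1^V\). Since each \(V_m\) is transitive, \(\MN\) is a \(\beta\)-model with that ordinal.

For comprehension, consider a formula \(\phi(x)\) with parameters in \(V_m\). The sequence \((r_n)_{n\geq m}\) is generic over \(V_m\). Flipping finitely many bits is an automorphism of its forcing which does not change \(\MN\), and any two conditions can be made compatible in this way. So the empty condition decides each statement \(\MN\models\phi(x)\), and \(\set{x:\MN\models\phi(x)}\in V_m\).
\end{proof}

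\begin{lemma}\label{L:Classes}
In every \(F_\sigma\)-Mathias extension \(\MN[G]\), the relation \(r=^*r_n\) between \(r\) and \(n\) is defined by one fixed \(\Pi^1_2\) formula.
\end{lemma}

\begin{proof}
The recursion defining the \(f_{n,\xi}\) is absolute for levels of \(L\) satisfying \(\mathsf{ZFC}^-\). So the class of pairs \((n,f_{n,\xi})\) is \(\Sigma_1\) over \(L_{\omega_1^V}\) without parameters. By Corollary~\ref{C:Beta} and its proof, the statement ``\(f_{n,\xi}\subseteq^*r\) for all \(\xi\)'' is expressed in \(\MN[G]\) by a fixed \(\Pi^1_2\) formula. It holds when \(r=^*r_n\).

Suppose it holds for some \(r\in\MN[G]\) which differs from \(r_n\) on an infinite set \(Y\). For every \(\xi\), almost all elements of \(Y\) are holes of \(f_{n,\xi}\). By~(c), the function sending \(x\) to the \(2x\)-th element of \(Y\) eventually dominates every function in \(V\), and hence every function in \(\MN\). This contradicts Proposition~\ref{P:NoDom}.
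\end{proof}

For \(r\in2^\omega\), let \(\Sigma r(x)=\sum_{i<x}r(i)\).

\begin{lemma}\label{L:Limit}
Let \(p=(a,A,\mu)\in V_n\) be an \(F_\sigma\)-Mathias condition and let \(z\in V\) be a \(2\)-adic integer. Some extension of \(p\) in \(\MN\) forces that \(\Sigma r_n(x)\) converges \(2\)-adically to \(z\) as \(x\) runs through \(G\).
\end{lemma}

\begin{proof}
Let \(B_\ell=\set{x\in A:\Sigma r_n(x)\equiv z\pmod{2^\ell}}\). We show that \(\mu(B_\ell)=\infty\), using that \(r_n\) is \(\PP_n\)-generic over \(V_n\). Given \(f\in\PP_n\) and \(t\), choose a finite \(d\subseteq A\) above the first \(2^\ell\) holes of \(f\), with \(\mu(d)>2^\ell t\). Tentatively fill all holes below \(\max d\) with zeros, and sort the \(x\in d\) by the residue modulo \(2^\ell\) of the sum of the values below \(x\). By subadditivity, one class \(d'\) has \(\mu(d')>t\). By changing a suitable number of the first \(2^\ell\) new zeros to ones, we make its residue that of \(z\). This extension of \(f\) forces \(d'\subseteq B_\ell\).

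Now, in \(V_{n+1}\), choose finite sets \(d_\ell\subseteq B_\ell\) with \(\mu(d_\ell)>\ell\). The sets \(B_\ell\) decrease, so \((a,a\cup\bigcup_\ell d_\ell,\mu)\) is the required condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Pi13}]
Let \(\phi(n)\) say that, for some \(r=^*r_n\), the numbers \(\Sigma r(x)\) converge \(2\)-adically to \(0\) along \(G\). By Lemma~\ref{L:Classes}, this is \(\Sigma^1_3\) in \(\MN[G]\). Suppose some \(p\) forces that \(F^G\) is the characteristic function of \(\set{n:\phi(n)}\). Choose \(n\) with \(p\in V_n\), and \(\tau\in\St(p)\) with \(F^\tau(n){\downarrow}\). Then \(p^\tau\) belongs to \(V_n\) and decides \(\phi(n)\).

Apply Lemma~\ref{L:Limit} to \(p^\tau\). With \(z=0\) we get an extension forcing \(\phi(n)\). With \(z=1/3\) we get an extension forcing \(\lnot\phi(n)\), because a finite change to \(r_n\) moves the limit by an ordinary integer. This is a contradiction.
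\end{proof}

\end{document}
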